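# Furstenberg Sets, Linear Hashing, and List Decoding: The Dependence on the Field Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar and Mon proved a lower bound for Furstenberg sets over $\mathbb F_q$ and applied it to linear hashing and random linear codes. All three of their bounds lose a factor $q$. We strengthen each bound and determine how much of this loss is necessary.

1. **Furstenberg sets** that have $T$ points on a codimension-$k$ flat in a $\delta$ fraction of directions have size at least $\frac{\delta T}{e}q^k\big(1+\frac{q-1}{T}\big)^{-k}$. This holds for every $T$, and subfield examples match it within a factor $2e$ for every $k$.
2. **Linear hash functions** sending $q^\ell$ balls to $q^\ell$ bins have worst-case expected max load $\Theta(q\ell/\ln(q\ell))$ whenever $\ell\ge10\ln q$.
3. **Random linear codes** of rate $1-H_q(p)-\varepsilon$ have list size $O_p(\ln q/\varepsilon)$, and $O_p(1/\varepsilon)$ once $q\ge(4/\varepsilon)^4$. The logarithm is necessary for every $p$. These codes also come within $\varepsilon$ of the generalized Singleton bound over alphabets of size $2^{O(1/\varepsilon)}$.

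The first two results come from running the multiplicity gap method in $k+1$ variables, whatever the ambient dimension. The third comes from an entropy argument on flags of subspaces.

## 1 Introduction

How many points of a fixed set can lie in one coset of a random subspace? Kumar and Mon [KM26] showed that this question governs three problems, which we recall in turn.

### 1.1 List Decodability of Random Linear Codes

A code $C\subseteq\mathbb F_q^n$ is *$(p,L)$-list decodable* if no Hamming ball of radius $pn$ holds more than $L$ codewords. A *random linear code* (RLC) of rate $R$ is the kernel of a uniform $\lceil(1-R)n\rceil\times n$ matrix. For codes, "with high probability" means with probability $1-e^{-\Omega(n)}$ as $n\to\infty$, with all other parameters fixed.

**List size bounds.** At rate $1-H_q(p)-\varepsilon$, where $H_q$ is the $q$-ary entropy, a fully random code has list size $O(1/\varepsilon)$ over every alphabet. Kumar and Mon asked whether RLCs do as well. Table 1 gives the known bounds.

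| Source | List size of an RLC at gap $\varepsilon$ |
|---|---|
| [ZP81] | $q^{O(1/\varepsilon)}$ |
| [GHK11] | $\exp(O_p(\ln^2q))/\varepsilon$ |
| [YZ26, Sil26] | $H_q(p)/\varepsilon+\exp(O_p(\operatorname{polylog}q))$ |
| [KM26] | $16q\,(H_q(p)/\varepsilon+1)$ |
| [YZ26] | $\frac{q-1}{\ln q}(H_q(p)/\varepsilon+1)$ |
| **this work** | $O_p(\ln\min\{q,2/\varepsilon\}/\varepsilon)$, tight at $\varepsilon=p/(2q)$ |

*Table 1: Upper bounds on the list size.*

**Large alphabets.** For very large $q$, RLCs have list size $L$ at radius $\frac L{L+1}(1-R-\varepsilon)$, which nearly attains the generalized Singleton bound. For $L=O(1/\varepsilon)$, Alrabiah, Guruswami and Li [AGL24a] proved this with $q=2^{O(1/\varepsilon^2)}$. Goyal and Guruswami [GG26] reduced the alphabet to $2^{O(\log(1/\varepsilon)/\varepsilon)}$. For fixed $L\ge2$ and $R$, every code needs $q\ge2^{\Omega(1/\varepsilon)}$ [AGL24b].

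### 1.2 Linear Hashing

The *max load* of a map $h$ on a set $S$ is $M(S,h)=\max_y|S\cap h^{-1}(y)|$. Let $\mathrm{Load}(q,\ell)$ be the supremum of $\mathbb E_hM(S,h)$ over all $u$ and all $S\subseteq\mathbb F_q^u$ of size $q^\ell$, where $h:\mathbb F_q^u\to\mathbb F_q^\ell$ is a uniform linear map.

The binary case was settled in [JKZ25, Bsh26]. For general $q$ and large $\ell$, Kumar and Mon proved $\mathrm{Load}(q,\ell)\le10q\ell/\ln\ell$. The lower bounds of [ADMPT99] reach $\sqrt q$. Kumar and Mon asked whether the truth is $O(\sqrt q+\ln n/\ln\ln n)$, where $n=q^\ell$.

### 1.3 Furstenberg Sets

Call $S\subseteq\mathbb F_q^n$ *$(\delta,n,r,T)$-Furstenberg* if at least a $\delta$ fraction of the $r$-dimensional subspaces have a translate containing at least $T$ points of $S$. Improving on [EE16, DDL21, DD24], the main theorem of [KM26] states that for $r=n-k$ and $T\ge8q$,

$$|S|\ge\frac{\delta T}8\,q^k\exp\Big(-\frac{8q(k+2\lceil\log_qT\rceil)}T\Big).\tag{1}$$

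### 1.4 Our Results

**Theorem 1.1.** *For all $n\ge k\ge1$ and $T\ge1$, every $(\delta,n,n-k,T)$-Furstenberg set satisfies*
$$|S|\ge\frac{\delta T}e\,q^k\Big(1+\frac{q-1}T\Big)^{-k}.$$
*Conversely, let $T=\frac{q-1}{q_0-1}$ for a subfield $\mathbb F_{q_0}\subseteq\mathbb F_q$. For all $n>k\ge1$ there is a $(1-\frac1q,n,n-k,T)$-Furstenberg set of size exactly $Tq^k(1+\frac{q-1}T)^{-k}$.*

The bound is stronger than (1) wherever (1) applies, and it also covers $T<8q$. At the subfield values of $T$ it gives the exact exponential rate in $k$. We do not claim that it is tight for every $T$.

**Linear hashing.** The same inequality determines the worst-case load.

**Theorem 1.2.** *For all $q$ and $\ell\ge1$, $\mathrm{Load}(q,\ell)\le3q\ell/\ln(q\ell)$. This is tight up to an absolute constant when $\ell\ge10\ln q$. If $q\to\infty$ and $\ell/(q\ln q)\to\infty$, then $\mathrm{Load}(q,\ell)=(1+o(1))\,q\ell/\ln(q\ell)$.*

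At $\ell=\lceil10\ln q\rceil$ the load is $\Theta(q)$, so the hashing question of [KM26] has a negative answer.

**List decoding.** Hamming balls behave far better than arbitrary sets. At any fixed radius, the dependence on $q$ improves exponentially.

**Theorem 1.3.** *For each $p\in(0,1)$ there is a constant $C_p$ with the following property. Let $q>1/(1-p)$ and $0<\varepsilon<1-H_q(p)$. With high probability, an RLC of rate $1-H_q(p)-\varepsilon$ is $(p,C_p\ln q/\varepsilon)$-list decodable. If $q\ge(4/\varepsilon)^4$, then with high probability it is $(p,C_p/\varepsilon)$-list decodable.*

In particular, list size $O_p(\varepsilon^{-1}\ln(2/\varepsilon))$ suffices over every field. Our constant $C_p$ grows as $p$ tends to $0$ or $1$. Unlike in [KM26], the block length we need depends on $q$. The first step of the proof gives the optimal alphabet size for the generalized Singleton bound.

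**Theorem 1.4.** *Fix $q$, $R\in(0,1)$ and an integer $L\ge1$. With high probability, any $L+1$ distinct codewords of an RLC of rate $R$ have average relative distance greater than $\frac L{L+1}(1-R-\log_q6)$ from every word.*

So $q\ge6^{1/\varepsilon}$ suffices, for every $L$. Finally, the bound $O(1/\varepsilon)$ with an absolute constant is false.

**Theorem 1.5.** *With high probability, an RLC of rate $1-H_q(p)-\varepsilon$ has list size at radius $p$ at least*

1. *$\Omega_p(\ln q/\varepsilon)$, if $p\in(0,1)$ is fixed, $q$ is large and $\varepsilon=p/(2q)$;*
2. *$\frac{q-1}{48\,\varepsilon\ln q}$, if $q\ge3$, $p=1-\frac3{2q}$ and $\varepsilon=\frac1{24q\ln q}$.*

The worst-case coefficient of $1/\varepsilon$ is therefore $\Theta_p(\ln q)$ for fixed $p$. With the upper bound of [YZ26], it is $\Theta(q/\ln q)$ when $p$ is unrestricted.

### 1.5 Recent Work

Yuan and Zhu [YZ26] and Silas [Sil26] determined the list size for fixed $p,q$ as $\varepsilon\to0$. Theorem 1.5 shows that their asymptotic value $H_q(p)/\varepsilon$ is not yet valid at $\varepsilon\approx1/q$.

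Yuan and Zhu also proved that the worst-case coefficient is $\Theta(q/\ln q)$ for *average-radius* list decoding. Their upper bound uses a weighted multiplicity gap inequality whose exponent is the ambient dimension. Their lower bounds use codewords outside the ball, so they do not apply to ordinary list decoding. Those constructions contain whole lines of codewords, as does ours for Theorem 1.5(1).

Lund [Lun26] applied [KM26] to two-sided hashing, and derived obstructions from the higher-rank Kakeya sets of [KLSS11]. Lund and Zhang [LZ26] approach Furstenberg sets through incidence estimates. We make no claim to improve incidence bounds when $T$ is far below $q$.

### 1.6 Proof Overview

**Furstenberg sets and hashing.** The method of [KM26] uses a polynomial that vanishes on all of $\mathbb F_q^n$, and to higher order on $S$. Its loss is exponential in the number of variables. We embed $\mathbb F_q^n$ as a generic additive subgroup of $\overline{\mathbb F}_q^{\,k+1}$. A codimension-$k$ flat then lies on a curve with one point at infinity, and a quotient map turns this curve into a line.

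To obtain a linear dependence on $\delta$, we count all admissible polynomials degree by degree. This is in the spirit of Dhar's maximal Kakeya bound for lines [Dha22].

**List decoding.** Every small subcode of an RLC has high entropy at a random coordinate [MRRSW20]. We split a list recursively along flags, a partition used by Chen and Zhang [CZ25]. At each coordinate we describe the vanishing error vectors by linking consecutive ones. This costs $O(1)$ entropy per list element and gives Theorem 1.4.

For Theorem 1.3, the description becomes much cheaper when the vectors have nearly equal supports, and this bounds the size of such clusters. A greedy chain of subspaces then reduces a general list to clusters.

The matching constructions are in Appendix A.

## 2 Sharp Bounds for Furstenberg Sets

### 2.1 Preliminaries

Let $\mathbb K=\overline{\mathbb F}_q$. For a nonzero polynomial $P$, let $\bar P$ be its homogeneous part of top degree, and let $\operatorname{mult}(P,z)$ be its order of vanishing at $z$. We use two facts from [DKSS13].

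- A Hasse derivative of order $w$ lowers each multiplicity by at most $w$.
- (Schwartz–Zippel.) The multiplicities of a nonzero $N$-variate polynomial of degree $D$ sum to at most $Dq^{N-1}$ over $\mathbb F_q^N$.

### 2.2 Multiplicity Gaps in $k+1$ Variables

We prove a weighted statement. Write $x_+=\max(x,0)$.

**Theorem 2.1.** *Let $g:\mathbb F_q^n\to[0,\infty)$, let $h:\mathbb F_q^n\to\mathbb F_q^k$ be a uniform linear map, and put $g^*(h)=\max_y\sum_{h(x)=y}g(x)$. Then*
$$\mathbb E_h\big(g^*(h)-(q-1)\big)_+\le\frac1{q^k}\sum_x\frac{(1+g(x))^{k+1}-1}{k+1}.$$

Extending $g$ by zero to a larger space changes neither side, and $h$ is surjective with probability tending to $1$ as $n\to\infty$. It therefore suffices to treat a uniform *surjection* $h$ when $k+1$ divides $n$. Set
$$N=k+1,\qquad n=sN,\qquad r=n-k,\qquad Q=q^s,\qquad B=q^{s-1}.$$
Note that $B^kQ=q^r$.

**Lemma 2.2 (Embedding).** *There are an $\mathbb F_q$-linear injection $\iota:\mathbb F_q^n\to\mathbb K^N$ and, for each linear functional $\phi$ on $\mathbb F_q^n$, a polynomial*
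$$f_\phi(z)=\sum_{i=0}^{s-1}\sum_{j=1}^Na_{ij}z_j^{q^i}\qquad\text{with } f_\phi\circ\iota=\phi,$$
*such that the following holds. Write the degree-$B$ part of $f_\phi$ as $\lambda_\phi^B$, where $\lambda_\phi$ is a linear form. If $\phi_1,\dots,\phi_N$ are independent over $\mathbb F_q$, then the $\lambda_{\phi_j}$ are independent over $\mathbb K$, and so are the linear parts of the $f_{\phi_j}$.*

*Proof.* Identify $\iota$ with the point of $\mathbb K^{nN}$ that lists the images of a basis. The condition $f_\phi\circ\iota=\phi$ is an $n\times n$ linear system in the $a_{ij}$. Its matrix is polynomial in $\iota$ and does not depend on $\phi$. Where this matrix is invertible, $\iota$ is injective and the $a_{ij}$ are rational functions of $\iota$.

Fix an independent tuple $\phi_1,\dots,\phi_N$. Taking $B$-th powers is an automorphism of $\mathbb K$, so the $\lambda_{\phi_j}$ are independent exactly when the vectors of top coefficients are. Hence invertibility and the two independence conditions define a Zariski open set of maps $\iota$.

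This set is nonempty. Choose an isomorphism $\iota:\mathbb F_q^n\to\mathbb F_Q^N$ under which $\phi_j$ becomes the trace of the $j$-th coordinate. The system is invertible, because no nonzero polynomial of degree below $Q$ vanishes on $\mathbb F_Q^N$. Moreover $f_{\phi_j}=z_j+z_j^q+\dots+z_j^B$.

There are finitely many tuples, and finitely many nonempty Zariski open subsets of $\mathbb K^{nN}$ have a common point. ∎

For a surjection $h=(\phi_1,\dots,\phi_k)$, let $\xi_h\ne0$ be a common zero of $\lambda_{\phi_1},\dots,\lambda_{\phi_k}$. It is unique up to scaling.

**Lemma 2.3 (Fibers).** *Let $P\in\mathbb K[z_1,\dots,z_N]$ be nonzero of degree $d$. Then $\sum_x\operatorname{mult}(P,\iota x)\le dQ^k$. Moreover, for every surjection $h$ and every $y$,*
$$\sum_{h(x)=y}\operatorname{mult}(P,\iota x)\le B^k\big(d+(q-1)\operatorname{mult}(\bar P,\xi_h)\big).$$

*Proof.* Extend $h$ to a surjection $\Phi=(\phi_1,\dots,\phi_N)$, and let $f=(f_{\phi_1},\dots,f_{\phi_N})$. Choose coordinates in which $\lambda_{\phi_j}=z_j$, so that $\xi_h=(0,\dots,0,1)$. The group $\Gamma=\iota(\ker\Phi)$ has order $B^N$, and translation by $\Gamma$ fixes $f$.

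The products $z^ef^a$ with $e\in\{0,\dots,B-1\}^N$ have top parts $z^{e+Ba}$, so they form a basis of $\mathbb K[z]$. It follows that $[\mathbb K(z):\mathbb K(f)]=B^N$ and $\mathbb K[z]\cap\mathbb K(f)=\mathbb K[f]$. Thus $\mathbb K(f)$ is the fixed field of $\Gamma$, and there is a polynomial $G$ with
$$\prod_{v\in\Gamma}P(z+v)=G(f(z)).$$
The map $f$ is additive with invertible linear part, so composing with it preserves multiplicities. Therefore
$$\operatorname{mult}(G,u)=\sum_{\Phi(x)=u}\operatorname{mult}(P,\iota x)\qquad(u\in\mathbb F_q^N).\tag{2}$$

Comparing top parts gives $\bar G(z_1^B,\dots,z_N^B)=\bar P^{B^N}$. Since $B$ is a power of the characteristic, the monomials of $\bar G$ are those of $\bar P$ with all exponents multiplied by $B^k$. In particular $G$ has degree $D=B^kd$. The first claim now follows from (2) and Schwartz–Zippel.

Let $w=B^k\operatorname{mult}(\bar P,\xi_h)$. The multiplicity of $\bar P$ at $\xi_h$ is the least degree in $z_1,\dots,z_k$ of one of its monomials. So $\bar G$ has a monomial with exponent $(a,D-w)$, where $|a|=w$. The Hasse derivative $G^{(a,0)}(y,t)$ is then a nonzero polynomial in $t$ of degree $D-w$. Hence
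$$\sum_{t\in\mathbb F_q}\big(\operatorname{mult}(G,(y,t))-w\big)\le D-w.$$
Together with (2), this is the second claim. ∎

**Lemma 2.4 (Conditions at infinity).** *Let $\mathcal H$ consist of a $\delta$ fraction of the surjections. Let $w\ge1$ and $d\ge(w+k)q^r$. Among forms of degree $d$, those with multiplicity at least $w$ at $\xi_h$ for all $h\in\mathcal H$ have codimension at least $\delta q^{rk}\binom{w+k-1}k$.*

*Proof.* Given a basis $\psi_1,\dots,\psi_n$ of the functionals, let $E$ be the span of $\psi_{k+1},\dots,\psi_n$. Consider the $q^{rk}$ surjections $h=(\phi_1,\dots,\phi_k)$ with $\phi_i\in\psi_i+E$. For a random basis each of them is uniform. So we can fix a basis for which at least $\delta q^{rk}$ of them lie in $\mathcal H$.

For each of these $h\in\mathcal H$ and each $a\in\mathbb Z_{\ge0}^k$ with $|a|<w$, define
$$G_{h,a}=\lambda_{\psi_n}^{\,b}\prod_{i=1}^k\Big(\lambda_{\phi_i}^{a_i}\prod_{\phi\in\psi_i+E,\ \phi\ne\phi_i}\lambda_\phi^{a_i+1}\Big),$$
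where $b\ge0$ is chosen to make the degree $d$.

By Lemma 2.2, the only linear forms in this product that vanish at $\xi_h$ are $\lambda_{\phi_1},\dots,\lambda_{\phi_k}$. So the lowest-order term of $G_{h,a}$ at $\xi_h$ is a nonzero multiple of $\prod_i\lambda_{\phi_i}^{a_i}$. For any other $h'$ in the family, the multiplicity of $G_{h,a}$ at $\xi_{h'}$ exceeds $|a|$.

In a nontrivial linear combination of these forms, pick a term $G_{h,a}$ with $|a|$ minimal. The combination has multiplicity exactly $|a|<w$ at $\xi_h$. The forms are therefore independent modulo the subspace in question. ∎

*Proof of Theorem 2.1.* Take a large integer $\mu$ and put $\nu=B^k\mu$, so that $Q\nu=q^r\mu$. Let $I$ be the space of polynomials with multiplicity at least $\nu(1+g(x))$ at $\iota x$ for every $x\in\mathbb F_q^n$. Let $I_d$ consist of $0$ and the top parts of the degree-$d$ members of $I$. Let $c_d$ be the codimension of $I_d$ among forms of degree $d$. Counting constraints gives
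$$\sum_{d\ge0}c_d=\operatorname{codim}I\le(1+o(1))\frac{\nu^N}{N!}\sum_x(1+g(x))^N.\tag{3}$$

By the first claim of Lemma 2.3, every nonzero member of $I$ has degree at least $Q\nu$. So the degrees below $Q\nu$ contribute $(1+o(1))q^n\nu^N/N!$ to the left side of (3).

Now let $P\in I$ have degree $Q\nu+j$ with $j\ge0$. The second claim gives
$$\nu(q^r+g^*(h))\le B^k\big(Q\nu+j+(q-1)\operatorname{mult}(\bar P,\xi_h)\big).$$
This simplifies to $\mu g^*(h)\le j+(q-1)\operatorname{mult}(\bar P,\xi_h)$. So $\bar P$ has multiplicity at least $\mu$ at $\xi_h$ whenever $g^*(h)\ge q-1+j/\mu$. Lemma 2.4 with $w=\mu-k$ yields
$$c_{Q\nu+j}\ge\Pr\big[g^*(h)\ge q-1+j/\mu\big]\cdot q^{rk}\binom{\mu-1}k.$$

Summed over $j\ge0$, these probabilities give at least $\mu\,\mathbb E(g^*-q+1)_+$. Also $q^{rk}\mu^N=q^k\nu^N$. Dividing (3) by $\nu^N/N!$ and letting $\mu\to\infty$, we obtain
$$q^n+Nq^k\,\mathbb E(g^*-q+1)_+\le\sum_x(1+g(x))^N.\qquad∎$$

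### 2.3 From Weights to Sets

**Corollary 2.5.** *For $S\subseteq\mathbb F_q^n$, $T>0$ and a uniform linear map $h:\mathbb F_q^n\to\mathbb F_q^k$,*
$$\Pr[M(S,h)\ge T]\le\frac{e|S|}{Tq^k}\Big(1+\frac{q-1}T\Big)^k.$$

*Proof.* Apply Theorem 2.1 to $g=\theta\mathbf 1_S$, where $1+\theta=(1+\frac1k)(1+\frac{q-1}T)$. Then $\theta T-(q-1)=(T+q-1)/k$. By Markov's inequality, the probability is at most
$$\frac k{T+q-1}\cdot\frac{|S|}{q^k}\cdot\frac{(1+\theta)^{k+1}}{k+1}=\Big(1+\frac1k\Big)^k\frac{|S|}{Tq^k}\Big(1+\frac{q-1}T\Big)^k.\qquad∎$$

A random $(n-k)$-dimensional subspace of $\ker h$ is uniformly distributed among all subspaces of that dimension. So a $(\delta,n,n-k,T)$-Furstenberg set has $\Pr[M(S,h)\ge T]\ge\delta$. This proves the lower bound in Theorem 1.1.

## 3 Linear Hashing over $\mathbb F_q$

Theorem 2.1 controls the expectation directly, so no tail bound has to be integrated.

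*Proof of the upper bounds in Theorem 1.2.* Let $|S|=q^\ell$ and $Z>1$. Take $g=\theta\mathbf 1_S$ with $(1+\theta)^{\ell+1}=Z$. Theorem 2.1 gives
$$\theta\,\mathbb EM(S,h)\le q-1+\frac Z{\ell+1}.$$
Since $\theta\ge\ln Z/(\ell+1)$,
$$\mathbb EM(S,h)\le\frac{(q-1)(\ell+1)+Z}{\ln Z}.$$
The choice $Z=q\ell$ gives $3q\ell/\ln(q\ell)$. The choice $Z=q\ell/\ln(q\ell)$ gives $(1+o(1))(q-1)\ell/\ln(q\ell)$ as $\ell\to\infty$, uniformly in $q$. ∎

## 4 List Decodability of Random $\mathbb F_q$-Linear Codes

### 4.1 Preliminaries

Put $\Lambda=\ln q$. Shannon entropy $H$ is measured in nats, and $\eta$ is the binary entropy function in nats. We use Gibbs' inequality and its conditional form: $H(X)\le\ln\sum_x\mu(x)+\mathbb E\ln(1/\mu(X))$ for any nonnegative weights $\mu$.

Pick a uniform coordinate $i\in[n]$, and regard each vector $x\in\mathbb F_q^n$ as the random variable $x_i$.

- We say that $x$ *vanishes* if $x_i=0$, and write $Z_x$ for the indicator of this event.
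- For a set $P$, $\beta(P)$ is the probability that some element of $P$ vanishes.
- For a subspace $W$, $H(W)$ is the joint entropy of its elements.
- A set $P$ is *$\sigma$-spread* if $H(W)\ge\sigma\dim W$ for every subspace $W$ of $\operatorname{span}(P-P)$. Subsets inherit this property.

The next lemma is the first-moment half of the threshold theorem of [MRRSW20].

**Lemma 4.1.** *Fix $D$ and $\sigma<(1-R)\Lambda$. With high probability, every set of at most $D$ vectors in a coset of an RLC of rate $R$ is $\sigma$-spread.*

*Proof.* By the method of types, at most $(n+1)^{q^d}e^{\sigma dn}$ tuples of $d$ vectors have joint entropy below $\sigma d$. An independent tuple lies in the code with probability at most $e^{-(1-R)\Lambda dn}$. Take a union bound over $1\le d<D$. ∎

### 4.2 Flag Trees

Let $P$ have affine dimension $d\ge1$. Choose an affine basis $x_0,\dots,x_d\in P$. Let $F_j$ be the affine span of $x_0,\dots,x_j$, with $F_{-1}=\emptyset$. Split $P$ into the ordered *children* $P\cap(F_j\setminus F_{j-1})$ for $0\le j\le d$. A *flag tree* on $P$ is obtained by splitting recursively and stopping wherever we choose.

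Let $A_1,\dots,A_N$ be the leaves from left to right. *Gap* $b$ lies between $A_b$ and $A_{b+1}$, and is *owned* by their lowest common ancestor. A node of dimension $d$ that is split owns exactly $d$ gaps.

A leaf is *hit* if one of its elements vanishes. Fix an order on each leaf. Let $\pi_a$ be the first vanishing element of $A_a$, or its first element if $A_a$ is not hit.

For each pair $a<a'$ of consecutive hit leaves, take their lowest common ancestor and its child containing $A_{a'}$. Give the label $(a,a')$ to the gap immediately to the left of that child. This gap $b$ satisfies $a\le b<a'$, so no gap is labelled twice. Let $Y_b$ be the label of gap $b$, or $\bot$ if it has none.

**Lemma 4.2 (Tree inequality).** *Suppose $P$ is $\sigma$-spread and the tree has $I$ internal nodes. For any function $Y$ of the random coordinate,*
$$\Lambda\Big(\sum_a\beta(A_a)-\beta(P)\Big)\le(N-1)(\Lambda-\sigma)+I\,H(Y)+\sum_bH(Y_b\mid Y)+2\sum_aH(\pi_a).$$

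*Proof.* Fix an internal node $v$ of dimension $d_v$, and let $W_v$ be the span of its differences. Let $n_v$ be the number of labelled gaps that it owns.

Each such label $(a,a')$ gives a vanishing vector $\pi_{a'}-\pi_a\in W_v$. Here $\pi_{a'}\in F_j\setminus F_{j-1}$ and $\pi_a\in F_{j-1}$, with a different $j$ for each label. So these $n_v$ vectors are independent.

Reveal $Y$, then the labels owned by $v$, then the elements $\pi_a,\pi_{a'}$ for each of these labels. At most $q^{d_v-n_v}$ possibilities remain for the values on $W_v$. Writing $\mu_a$ for the law of $\pi_a$, Gibbs' inequality gives
$$\sigma d_v\le H(W_v)\le H(Y)+\sum_bH(Y_b\mid Y)+\mathbb E\sum_{(a,a')}\ln\frac1{\mu_a(\pi_a)\mu_{a'}(\pi_{a'})}+\Lambda(d_v-\mathbb En_v),$$
where the sums run over the gaps and labels owned by $v$.

Now sum over $v$. We have $\sum_vd_v=N-1$, and each leaf occurs in at most two labels. If some leaf is hit, the number of labels is one less than the number of hit leaves. Hence $\sum_v\mathbb En_v=\sum_a\beta(A_a)-\beta(P)$. ∎

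**Lemma 4.3 (Entropy of the labels).**

1. *Always, $\sum_bH(Y_b)\le(N-1)\ln\frac{21}4$.*
2. *Suppose the leaves are singletons and $Y=Z_{x_0}$ for some $x_0\in P$. If $0<\rho<1$ and $\Pr[Z_x\ne Y]\le\rho$ for all $x\in P$, then $\sum_bH(Y_b\mid Y)\le(N-1)\big(3\rho+6\rho\ln\frac1\rho\big)$.*

*Proof.* Give $(a,a')$ length $a'-a$, and give $\bot$ length $0$. The lengths of the $Y_b$ sum to at most $N-1$. A given gap has at most $j$ possible labels of length $j\ge1$.

For part 1, apply Gibbs' inequality with weight $3^{-j}$ on each value of length $j$. The total weight is at most $7/4$, so the sum is at most $(N-1)(\ln\frac74+\ln3)$.

For part 2, predict $Y_b=(b,b+1)$ if $Y=1$, and $Y_b=\bot$ if $Y=0$. The number of wrong predictions is at most twice the number of $x$ with $Z_x\ne Y$. Its mean is thus at most $2\rho(N-1)$. Put weight $1$ on the predicted value and weight $\rho^3e^{-\rho j}$ on each other value of length $j$. The total weight is at most $1+\rho^3(1+\rho^{-2})\le1+2\rho$, and Gibbs' inequality gives the claim. ∎

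*Proof of Theorem 1.4.* Apply Lemma 4.1 with $D=L+1$ and $\sigma=(1-R)\Lambda-\ln\frac98$. Subtract the received word from $L+1$ codewords to obtain a $\sigma$-spread set $P$. Take a flag tree with singleton leaves, and let $Y$ be constant. Since $\frac98\cdot\frac{21}4<6$, Lemmas 4.2 and 4.3 give
$$\sum_{x\in P}\Pr[x\text{ vanishes}]-1<L(R+\log_q6).$$
This rearranges to the theorem. ∎

### 4.3 Clusters

We turn to Theorem 1.3. Fix $p$ and put $\alpha=1-p$. In the rest of this section, implied constants depend only on $p$.

**Reductions.** The list size of $\ker h$ is the max load of $h$ on the Hamming ball, which has at most $q^{H_q(p)n}$ points. By Corollary 2.5, the list size exceeds $2q/\varepsilon$ with probability at most $q^{-\varepsilon n}e^{\varepsilon n/2}$. So we may assume that $q$ is larger than any given function of $p$.

Concavity gives $H_q(p)\ge p$. If $\varepsilon\ge4/\Lambda$, then $\log_q6\le\varepsilon/2$, and Theorem 1.4 gives list size $\lceil2p/\varepsilon\rceil$. So we may also assume that $\varepsilon<4/\Lambda$.

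Set
$$\sigma_0=\Lambda H_q(p),\qquad\sigma=\sigma_0+\frac{\varepsilon\Lambda}2,\qquad K=\begin{cases}1/\varepsilon&\text{if }q\ge(4/\varepsilon)^4,\\ \Lambda/\varepsilon&\text{otherwise.}\end{cases}$$
By Lemma 4.1, Theorem 1.3 follows from a deterministic statement.

**Proposition 4.4.** *A $\sigma$-spread set $\mathcal T$ of vectors of weight at most $pn$ has size $O(K)$.*

Fix such a set with $|\mathcal T|\ge2$. Each $x\in\mathcal T$ has $H(x)\le\sigma_0<\sigma$, so no nonzero element lies in $\operatorname{span}(\mathcal T-\mathcal T)$. Thus the affine span of $\mathcal T$ avoids $0$, and affine and linear independence agree on $\mathcal T$. We also record that
$$\sigma_0=\eta(\alpha)+p\ln(q-1)\ge p\Lambda+\eta(\alpha)-2/q.\tag{4}$$

**Steps.** A *step* is a pair $F\subsetneq F'$ of linear subspaces spanned by subsets of $\mathcal T$. Its *dimension* is $\dim(F'/F)$, and it *captures* the elements of $\mathcal T\cap(F'\setminus F)$. Its *cost* is
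$$c=\sigma_0\dim(F'/F)-H(F'\mid F)\ge0.$$
Let $r=\dim\operatorname{span}\mathcal T$. Along any chain of steps from $0$ to $\operatorname{span}\mathcal T$, the costs sum to $r\sigma_0-H(\operatorname{span}\mathcal T)\le r\sigma_0-(r-1)\sigma$. Hence
$$\sum c\le\Lambda\qquad\text{and}\qquad r\le1+2/\varepsilon.\tag{5}$$
The second inequality is the rank bound of [ZP81].

**Lemma 4.5.** *Suppose a one-dimensional step of cost $c$ captures every element of $P$. If $|P|\le q^{1/3}$ and $s:=\beta(P)-\alpha\ge q^{-1/3}$, then $c\ge s\Lambda/4$.*

*Proof.* Using auxiliary randomness, choose an event $E_0$ of probability $\alpha$ on which a fixed element of $P$ vanishes. Choose a disjoint event $E_1$ of probability $s$ on which some element of $P$ vanishes.

Reveal which of these events occurs, if either, and on $E_1$ name a vanishing element. This has entropy at most $\eta(\alpha)+s\ln(e|P|/s)$. On $E_0\cup E_1$, the values on $F$ now determine those on $F'$. So
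$$H(F'\mid F)\le\eta(\alpha)+s\ln(e|P|/s)+(p-s)\Lambda.$$
By (4), $c\ge s(\Lambda/3-1)-2/q\ge s\Lambda/4$. ∎

**Lemma 4.6.** *Let $A\subseteq\mathcal T$ lie on an affine line, with $|A|\ge2$. Each $x\in A$ is the only vanishing element of $A$ with probability at least $\varepsilon/4$. In particular, $|A|\le4/\varepsilon$.*

*Proof.* Let $w$ be the direction of the line, and let $p'$ be its relative weight. Spreadness gives $H_q(p')\ge H_q(p)+\varepsilon/2$. Since $H_q$ is concave and $0<H_q'(p)\le2$, we get $p'\ge p+\varepsilon/4$. So with probability at least $\varepsilon/4$, the vector $x$ vanishes and $w$ does not. ∎

Fix $\rho=\rho(p)\in(0,1)$ with $3\rho+6\rho\ln(1/\rho)\le\eta(\alpha)/4$. Call $P\subseteq\mathcal T$ a *cluster* if $\Pr[Z_x\ne Z_{x'}]\le\rho$ for all $x,x'\in P$.

**Lemma 4.7.** *If a one-dimensional step of cost $c$ captures every element of a cluster $P$, then $|P|=O(1+cK/\Lambda)$.*

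*Proof.* Call the step $F\subset F'$. We may assume $|P|\ge2/\alpha$. Build a flag tree on $P$, stopping exactly at the sets of affine dimension at most one. Let it have $N$ leaves. We first show that $|P|=O(c/\varepsilon)$.

*Case $N=1$.* The two-dimensional space $\operatorname{span}P$ meets $F$ in the span of some $u\ne0$. The pair $u,x$ is a basis of $\operatorname{span}P$ for each $x\in P$. Let $E$ be the event that $u$ does not vanish. It occurs whenever exactly one element of $P$ vanishes, so $\Pr[E]\ge|P|\varepsilon/4$ by Lemma 4.6.

On $E$, at most one element of $P$ vanishes. So some $x\in P$ has $\Pr[Z_x=1\mid E]\le1/|P|\le\alpha/2$, whereas $\Pr[Z_x=1]\ge\alpha$. Data processing and Pinsker's inequality give
$$c\ge H(x)-H(x\mid F)\ge H(Z_x)-H(Z_x\mid\mathbf 1_E)\ge\Pr[E]\cdot\frac{\alpha^2}2\ge\frac{|P|\varepsilon\alpha^2}8.$$

*Case $N\ge2$.* Keep one element of each leaf, and call the resulting set $P'$. Any choice of one element from each child of a node generates the same flag. So the tree restricts to a flag tree on $P'$ with singleton leaves. Every internal node owns at least two gaps, so $I\le(N-1)/2$.

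Let $x_0\in P'$ have the least probability of vanishing, say $\alpha+\gamma$, and take $Y=Z_{x_0}$. By concavity, $H(Y)\le\eta(\alpha)+\gamma\Lambda$. Lemma 4.2, Lemma 4.3(2) and (4) give
$$\Lambda\big(N(\alpha+\gamma)-\beta(P')\big)\le(N-1)\Big(\alpha\Lambda-\eta(\alpha)+\frac2q+\frac{\eta(\alpha)+\gamma\Lambda}2+\frac{\eta(\alpha)}4\Big).$$
Therefore
$$\Lambda(\beta(P')-\alpha)\ge(N-1)\,\eta(\alpha)/5.\tag{6}$$
In particular $N=O(\Lambda)$ and $\beta(P')-\alpha=\Omega(1/\Lambda)$. Lemma 4.5 thus applies to $P'$ and gives $c=\Omega(N)$. By Lemma 4.6, $|P|\le4N/\varepsilon=O(c/\varepsilon)$.

This proves the lemma when $K=\Lambda/\varepsilon$.

*The range $q\ge(4/\varepsilon)^4$.* Every leaf now has at most $q^{1/4}$ elements. Let $s=\beta(P)-\alpha$, and let $s_a$ be the probability that $\pi_a$ is not the first element of $A_a$. Then
$$s_a\ge(|A_a|-1)\varepsilon/4,\qquad\beta(A_a)\ge\alpha+s_a,\qquad H(\pi_a)\le\ln2+s_a\Lambda/4.$$

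We claim that $\sum_as_a=O(s)$. If $N=1$, this is immediate. If $N\ge2$, apply Lemma 4.2 and Lemma 4.3(1) to the tree on $P$, with $Y$ constant. This gives $\frac12\sum_as_a\le s+O(N/\Lambda)$, which is $O(s)$ by (6).

Using (6) again and $\Lambda<4/\varepsilon$, we obtain
$$|P|-1=(N-1)+\sum_a(|A_a|-1)=O(s/\varepsilon).$$
Finally, $|P|=O(\Lambda q^{1/4})\le q^{1/3}$. Lemma 4.6, applied to any two elements of $P$, gives $s\ge\varepsilon/4\ge q^{-1/4}$. So Lemma 4.5 gives $s\le4c/\Lambda$, and $|P|=O(1+c/(\varepsilon\Lambda))$. ∎

Let $\tau$ be the size of the largest cluster. Split that cluster along any chain of one-dimensional steps from $0$ to $\operatorname{span}\mathcal T$. Lemma 4.7 and (5) give
$$\tau=O(r+K)=O(K).\tag{7}$$

### 4.4 From Clusters to Lists

Put $\kappa=\rho/32$.

**Lemma 4.8.** *Let $G$ be the set captured by a step $F\subset F'$ of dimension $d$. Suppose that $|G|>2\tau$, and that every subspace $F''$ with $F\subseteq F''\subsetneq F'$ contains at most $\kappa|G|$ elements of $G$. Then $F\ne0$, and the step costs at least $2\kappa d\Lambda$.*

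*Proof.* Let $\bar Z$ be the fraction of $G$ that vanishes, and let $Y=\mathbf 1[\bar Z\ge2\kappa]$. The average of $\Pr[Z_x\ne Y]$ over $x\in G$ equals $\mathbb E|Y-\bar Z|$. If this were at most $8\kappa$, then at least half of $G$ would satisfy $\Pr[Z_x\ne Y]\le\rho/2$. That half would be a cluster larger than $\tau$. So $\mathbb E|Y-\bar Z|>8\kappa$.

The vanishing vectors of $F'$ form a subspace. If $F=0$, the hypothesis forces $\bar Z\le\kappa$ or $\bar Z=1$. Then $|Y-\bar Z|\le\kappa$, a contradiction. Hence $F\ne0$.

Since $|Y-\bar Z|\le Y-\bar Z+4\kappa$ and $\mathbb E\bar Z\ge\alpha$, we have $\Pr[Y=1]\ge\alpha+4\kappa$.

Draw a sequence $\omega$ of independent uniform elements of $G$, independent of the coordinate. When $Y=1$, scan $\omega$ and keep each vanishing element that lies outside the span of $F$ and the elements kept so far. Stop after keeping $d$ elements.

Each draw is kept with conditional probability at least $2\kappa-\kappa=\kappa$. So each of the $d$ waiting times has mean at most $1/\kappa$, and hence entropy at most $\ln(e/\kappa)$. When $Y=1$, the waiting times, $\omega$ and the values on $F$ determine the values on $F'$. Thus
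$$H(F'\mid F)=H(F'\mid F,\omega)\le\ln2+d\ln(e/\kappa)+(p-4\kappa)d\Lambda.$$
The bound on the cost follows, because $\sigma_0\ge p\Lambda$ and $q$ is large. ∎

*Proof of Proposition 4.4.* Let $J=\lfloor1/(2\kappa)\rfloor+1$. Call a step *heavy* if its dimension $d$ is at most $J$ and it captures more than $2\tau\kappa^{-d}$ elements.

Build a chain from $0$ to $\operatorname{span}\mathcal T$ as follows. If some heavy step starts at the current subspace, take one of least dimension. Otherwise take any one-dimensional step, and call it *light*.

By minimality, each heavy step that we take satisfies the hypotheses of Lemma 4.8. So the first step is light. By (5), the heavy steps have total dimension at most $J-1$. We count the captured elements in three groups.

- **Heavy steps.** Join each maximal run of heavy steps to the light step before it. The result is a step of dimension at most $J$, starting at a subspace from which no heavy step starts. It therefore captures at most $2\tau\kappa^{-J}$ elements. There are fewer than $J$ runs.
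- **Light steps whose captured set is not a cluster.** Such a step captures a pair with $\beta(\{x,x'\})\ge\alpha+\rho/2$. By Lemma 4.5 it costs at least $\rho\Lambda/8$. So there are at most $8/\rho$ such steps, and each captures at most $2\tau/\kappa$ elements.
- **Light steps whose captured set is a cluster.** By Lemma 4.7 and (5), these capture $O(r+K)$ elements in total.

Hence $|\mathcal T|=O(\tau+r+K)$, which is $O(K)$ by (5) and (7). This also completes the proof of Theorem 1.3. ∎

## References

- [ADMPT99] N. Alon, M. Dietzfelbinger, P. B. Miltersen, E. Petrank, G. Tardos. Linear hash functions. *J. ACM*, 1999.
- [AGL24a] O. Alrabiah, V. Guruswami, R. Li. Randomly punctured Reed–Solomon codes achieve list-decoding capacity over linear-sized fields. STOC 2024.
- [AGL24b] O. Alrabiah, V. Guruswami, R. Li. AG codes have no list-decoding friends. SODA 2024.
- [Bsh26] N. Bshouty. A note on second-order expected maximum-load bounds for binary linear hashing. arXiv:2605.18335.
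- [CZ25] Y. Chen, Z. Zhang. Explicit folded Reed–Solomon and multiplicity codes achieve relaxed generalized Singleton bounds. STOC 2025.
- [DD24] M. Dhar, Z. Dvir. Linear hashing with $\ell_\infty$ guarantees and two-sided Kakeya bounds. arXiv:2204.01665.
- [DDL21] M. Dhar, Z. Dvir, B. Lund. Simple proofs for Furstenberg sets over finite fields. *Discrete Analysis*, 2021.
- [Dha22] M. Dhar. Maximal and $(m,\epsilon)$-Kakeya bounds over $\mathbb Z/N\mathbb Z$ for general $N$. arXiv:2209.11443.
- [DKSS13] Z. Dvir, S. Kopparty, S. Saraf, M. Sudan. Extensions to the method of multiplicities, with applications to Kakeya sets and mergers. *SIAM J. Comput.*, 2013.
- [EE16] J. Ellenberg, D. Erman. Furstenberg sets and Furstenberg schemes over finite fields. *Algebra & Number Theory*, 2016.
- [GG26] R. Goyal, V. Guruswami, 2026. Result as stated in the introduction of [YZ26].
- [GHK11] V. Guruswami, J. Håstad, S. Kopparty. On the list-decodability of random linear codes. *IEEE Trans. Inf. Theory*, 2011.
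- [GLMRSW22] V. Guruswami, R. Li, J. Mosheiff, N. Resch, S. Silas, M. Wootters. Bounds for list-decoding and list-recovery of random linear codes. *IEEE Trans. Inf. Theory*, 2022.
- [JKZ25] M. Jaber, V. M. Kumar, D. Zuckerman. Linear hashing is optimal. STOC 2025.
- [KLSS11] S. Kopparty, V. Lev, S. Saraf, M. Sudan. Kakeya-type sets in finite vector spaces. arXiv:1003.3736.
- [KM26] V. M. Kumar, G. Mon. List decoding, linear hashing, and Furstenberg over $\mathbb F_q$. arXiv, September 2026.
- [Lun26] B. Lund. Two-sided linear hashing and quadratic density bounds for smooth lattice coverings. arXiv:2609.20351.
- [LZ26] B. Lund, T. Zhang. A combinatorial approach to point-flat incidences over finite fields. arXiv:2609.33365.
- [MRRSW20] J. Mosheiff, N. Resch, N. Ron-Zewi, S. Silas, M. Wootters. LDPC codes achieve list decoding capacity. arXiv:1909.06430.
- [Sil26] S. Silas. The list size of random linear and LDPC codes at capacity. arXiv:2609.06570.
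- [SS08] S. Saraf, M. Sudan. An improved lower bound on the size of Kakeya sets over finite fields. *Analysis & PDE*, 2008.
- [YZ26] C. Yuan, R. Zhu. List size bounds for random linear codes: list decoding and average radius list decoding. arXiv:2609.01070.
- [ZP81] V. Zyablov, M. Pinsker. List concatenated decoding. *Problemy Peredachi Informatsii*, 1981.

## Appendix A: Matching Constructions

Sections A.1 and A.2 adapt the quadratic Kakeya construction found in [SS08, KLSS11].

### A.1 Furstenberg Sets

*Proof of the converse in Theorem 1.1.* Let $A$ be the set of nonzero $(q_0-1)$-th powers in $\mathbb F_q$, so that $|A|=T$. For $t\in A$, the additive map $v\mapsto tv-v^{q_0}$ has a kernel of size $q_0$. Its image $E_t$ thus has size $q/q_0$. Set
$$S=\{(t,x):t\in A,\ x\in E_t^k\}\subseteq\mathbb F_q^{k+1}.$$
Then $|S|=T(q/q_0)^k$. This is the stated size, because $q_0=1+(q-1)/T$.

The line through $(0,-v_1^{q_0},\dots,-v_k^{q_0})$ in direction $(1,v)$ contains $T$ points of $S$. These directions make up more than a $1-1/q$ fraction of all directions.

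For $n>k+1$, embed $\mathbb F_q^{k+1}$ in $\mathbb F_q^n$. A uniform codimension-$k$ subspace meets it nontrivially. By symmetry, a random line through $0$ in the intersection is uniform. So the same set works. ∎

### A.2 Linear Hashing

*Proof of the lower bounds in Theorem 1.2.* Write the universe as $U\times\mathbb F_q^\ell$. The map $h$ is invertible on the second factor with probability at least $1/4$, and with probability $1-o(1)$ as $q\to\infty$. In that case its fibers are the graphs $\{(t,b+Vt):t\in U\}$, for a fixed linear map $V$ and arbitrary $b$.

Choose $J=\lfloor\ell/m\rfloor$ disjoint blocks $B_1,\dots,B_J\subseteq[\ell]$ of size $m$, where $m$ is set below. It suffices to construct $S$ with $|S|\le q^\ell$, since adding points cannot lower the load.

*Order of magnitude.* Let $m=\lceil\log_{3/2}(q\ell)\rceil$, which is at most $\ell$ when $\ell\ge10\ln q$. Let $U=\mathbb F_q^J$. Let $S$ consist of the points $(te_j,x)$ with $t\ne0$ and $x_i\in\{v^2+tv:v\in\mathbb F_q\}$ for all $i\in B_j$.

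Each of these value sets has density at most $2/3$, so $|S|\le Jq\cdot q^\ell(2/3)^m\le q^\ell$. Taking $b_i=V_{ij}^2$ for $i\in B_j$ gives a fiber with $J(q-1)=\Omega(q\ell/\ln(q\ell))$ points of $S$.

*Leading constant.* Let $U=\mathbb F_{q^2}^J$, and let $\mathrm N(t)=t^{q+1}$ be the norm. Let $S$ consist of the points $(te_j,x)$ with $t\ne0$ such that $x_i=-\mathrm N(t)$ for at most $mq^{-3/2}$ indices $i\in B_j$.

By the Chernoff bound, at most an $\exp(-(1-o(1))m/q)$ fraction of vectors $x$ qualify. So some $m=(1+o(1))q\ln(q\ell)$ makes this fraction at most $1/(q\ell)$. Since $Jq^2\le q\ell$, we get $|S|\le q^\ell$.

For $i\in B_j$, the $i$-th coordinate of $V(te_j)$ equals $v_i^qt+v_it^q$ for some $v_i\in\mathbb F_{q^2}$. Take $b_i=\mathrm N(v_i)$. On this fiber $x_i=\mathrm N(v_i+t)-\mathrm N(t)$, which equals $-\mathrm N(t)$ only when $t=-v_i$. So at most $q^{3/2}+1$ values of $t$ fail in each block.

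The fiber therefore holds $(1-o(1))Jq^2$ points of $S$. Because $\ell/m\to\infty$, this is $(1-o(1))q\ell/\ln(q\ell)$. ∎

### A.3 Random Linear Codes

We use the other half of the threshold theorem.

**Theorem A.1** ([MRRSW20]; see [GLMRSW22, Theorem 2.5]). *Let $X$ be a random vector in $\mathbb F_q^d$ with $H(AX)>(1-R)\Lambda\operatorname{rank}A$ for every nonzero matrix $A$. With high probability, an RLC of rate $R$ contains $d$ independent codewords whose joint law at a uniform coordinate is within $o(1)$ of the law of $X$.*

*Proof of Theorem 1.5(1).* Put $p_0=p(1+1/q)$ and $m=\lfloor\frac13p_0(1-p_0)\log_2q\rfloor$. Let $U=U_1\oplus\dots\oplus U_m$, where $U_i$ has basis $x_i,w_i$. Define
$$\mathcal T=\{x_i+tw_i:i\in[m],\ t\in\mathbb F_q\},\qquad U_0=\operatorname{span}(\mathcal T-\mathcal T).$$

Define a random functional $X$ on $U$ as follows. Put each $i$ in a set $S$ independently with probability $p_0$. For $i\notin S$, let $X$ be zero on $U_i$. For $i\in S$, choose $X(x_i)\in\mathbb F_q$ and $X(w_i)\in\mathbb F_q\setminus\{0\}$ uniformly and independently.

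**Claim.** *Every subspace $W\le U_0$ satisfies $H(X|_W)\ge\Lambda H_q(p_0)\dim W$.*

Suppose first that $W\le\operatorname{span}(w_1,\dots,w_m)$. The values $X(w_i)$ are independent, each with entropy $\Lambda H_q(p_0)$. Choose $\dim W$ indices onto which $W$ projects isomorphically, and condition on the values at the other indices. Then $X|_W$ determines the values at the chosen indices, which gives the claim.

Otherwise, let $f(I)$ be the dimension of the projection of $W$ to $\bigoplus_{i\in I}U_i$. This function is submodular. Since $U_0\cap U_i=\operatorname{span}(w_i)$, the space $W$ is not the direct sum of its projections to the $U_i$. So there is a minimal set $I$ with $f(I)<\sum_{i\in I}f(\{i\})$. Relabel it as $[j]$, where $j\ge2$.

Add the elements of $S$ in increasing order. By submodularity, each $i\in S$ raises $f$ by at least $f([i])-f([i-1])$. If $j\in S$ and $1\notin S$, minimality shows that $j$ raises it by at least one more. Hence
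$$\mathbb Ef(S)\ge p_0\dim W+p_0(1-p_0).$$
Given $S$, each value of $X|_W$ has probability at most $2^mq^{-f(S)}$. Using $\dim W\le2m$ and the choice of $m$,
$$H(X|_W)\ge\Lambda\,\mathbb Ef(S)-m\ln2\ge(p_0\Lambda+\ln2)\dim W\ge\Lambda H_q(p_0)\dim W.$$
This proves the claim.

For large $q$, we have $H_q(p_0)-H_q(p)=(1+o(1))p/q>\varepsilon$. So Theorem A.1 applies to $X|_{U_0}$ and embeds $U_0$ in the code. Extend this embedding to a linear map $U\to\mathbb F_q^n$, choosing the coordinates of the image of $x_1$ so that the joint law tends to that of $X$ as $n\to\infty$.

The image of $\mathcal T$ consists of $mq$ distinct vectors in one coset of the code. Their relative weights tend to $p_0(1-1/q)<p$. The list size is thus at least $mq=\Omega_p(\ln q/\varepsilon)$. ∎

*Proof of Theorem 1.5(2).* The quantity $\Lambda(1-H_q(p))$ is the binary divergence of $a=\frac3{2q}$ from $b=\frac1q$. It is at least $(a-b)^2/(2a)=1/(12q)$, so the rate is positive.

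By Theorem A.1, the code contains independent words $u,v$ whose joint law is asymptotically uniform on $\mathbb F_q^2$. Let $y_i=u_i^2/v_i$ when $v_i\ne0$, and let $y_i=0$ otherwise.

For distinct $s,t\in\mathbb F_q$, the codeword $(s+t)u-st\,v$ agrees with $y$ wherever $u_i\in\{sv_i,tv_i\}$. These coordinates have density $(2q-1)/q^2-o(1)>3/(2q)$. So the ball of radius $pn$ about $y$ contains $\binom q2=\frac{q-1}{48\,\varepsilon\ln q}$ codewords. ∎
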